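\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Tropical Elimination by Counting Lengths}
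\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sturmfels--Tevelev formula for the image of a
tropical variety under a homomorphism of tori. Both sides of the formula
compute the length of one quotient of a semilocal Dedekind domain.
\end{abstract}

\maketitle

\section{Introduction}

Tropical elimination recovers the tropicalization of the image of a variety,
with its multiplicities, from the tropicalization of the variety itself.
We work over an algebraically closed field $k$ of any characteristic.
Let $X$ be an irreducible closed subvariety of dimension $r$ in the torus
$\TT^n$, let $\alpha:\TT^n\to\TT^d$ be the homomorphism given by an integer
matrix $\bA:\ZZ^n\to\ZZ^d$, and let $Y$ be the closure of $\alpha(X)$.

For $v\in\QQ^n$, give the monomial $z^a$ the weight $a\cdot v$. The initial
form $\ini_v(g)$ of a Laurent polynomial $g$ is the sum of its terms of least
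weight. The initial forms of the elements of the ideal $I_X$ of $X$ generate
an ideal $\ini_v(I_X)$, which defines a closed subscheme $X_v\subset\TT^n$.
We use the definitions of \cite[\S1]{ST}:
\begin{itemize}
\item The \emph{tropicalization} of $X$ is
$\cT(X)=\{v\in\QQ^n : X_v\neq\emptyset\}$.
\item A point $v\in\cT(X)$ is \emph{regular} if $\cT(X)$ agrees with a linear
subspace $\LL_v\subset\QQ^n$ in a neighborhood of $v$.
\item The \emph{multiplicity} of a regular point is $m_v=\sum_Z\mult(Z)$,
where $Z$ runs over the irreducible components of $X_v$ and $\mult(Z)$ is the
length of the local ring $\cO_{X_v,Z}$.
\end{itemize}

Our aim is a simple proof of the main theorem of Sturmfels and Tevelev.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{main}
Assume that $\delta=[k(X):k(Y)]$ is finite.
\begin{enumerate}
\item The matrix $\bA$ restricts to a surjection $f:\cT(X)\to\cT(Y)$, and both
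sets are supports of fans of pure dimension $r$.
\item If $w\in\cT(Y)$ is regular and $f^{-1}(w)$ is a finite set of regular
points, then
\begin{equation}\label{formula}
\delta\, m_w=\sum_{v\in f^{-1}(w)} m_v\,\iota_v,
\qquad\text{where}\quad
\iota_v=\bigl[\LL_w\cap\ZZ^d:\bA(\LL_v\cap\ZZ^n)\bigr].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In the language of \cite{ST}, the theorem says that $f$ is generically finite
of degree $\delta$. Part (1) is older \cite{BG,Te}, but we prove it along the
way.
\end{remark}

The schemes $X_v$ and $Y_w$ are special fibers of degenerations of $X$ and
$Y$. The map between the total spaces is usually not proper, and a proof of
\eqref{formula} has to show that none of its $\delta$ sheets is lost in the
limit. Sturmfels and Tevelev do this with tropical compactifications
\cite{Te}, their Cohen--Macaulay property, compatible refinements of fans, and
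intersection theory on toric varieties. The formula was extended to
nontrivially valued fields by Baker, Payne and Rabinoff \cite{BPR}, using
formal models and Berkovich spaces, and by Osserman and Payne \cite{OP}, in
their work on lifting tropical intersections; see also \cite[\S13]{Gu1}.
There are further versions for skeletons \cite{GRW}, and for toroidal
embeddings \cite{Gr}, where multiplicities are defined as intersection
numbers. We treat only the original setting.

The closest argument to ours is that of \cite{BPR}. The plan of comparing
$Y_w$ directly with the schemes $X_v$ above it comes from there. What is new
here is that the analytic geometry is replaced by a single integral closure.
We localize the degeneration of $Y$, with parameter $t$, at the generic points
of $Y_w$, and take its integral closure $B$ in $k(X)(t)$. The length of $B/tB$
is $\delta m_w$. Each maximal ideal of $B$ determines a point of $f^{-1}(w)$,
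and those that determine $v$ contribute $m_v\iota_v$ to this length. No
compactification, intersection theory, completion or analytic space is
involved. The way we handle lengths is classical; it is modeled on the
push-forward of principal divisors in
\cite[\S\S1.2, 1.4 and Appendix A]{Fu}.

Section 2 states the four textbook facts that we assume and derives from them
the standard properties of $X_v$ that we need. Section 3 contains the length
count, which proves Theorem \ref{main}. Section 4 is a supplement: the proof
does not use the balancing condition, and we show that it implies it.

The count can be seen in a small example.

\begin{example}
Let $X$ be the line $1+x_1+x_2=0$ in $\TT^2$ and let $\alpha$ be given by
$y=x_1^2x_2^3$. Then $Y=\TT^1$, $\delta=5$, and $\cT(X)$ consists of the rays
through $(1,0)$, $(0,1)$ and $(-1,-1)$, each of multiplicity one. The preimages
of $w=6$ are $(3,0)$ and $(0,2)$, with indices $2$ and $3$. Put $y=\eta t^6$.
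The equation
\[
-x_1^2(1+x_1)^3=\eta t^6
\]
has two solutions with $x_1$ of order $t^3$ and three with $x_2$ of order
$t^2$. Accordingly $B$ has two maximal ideals, $B/tB$ is a product of fields
of degrees $2$ and $3$ over $k(\eta)$, and \eqref{formula} reads $5=2+3$.
\end{example}

\section{Initial Degenerations}

We quote two facts from commutative algebra
\cite[Theorem 10.1, Corollaries 13.4 and 13.13]{Ei}. Let $R$ be a domain that
is finitely generated over $k$.
\begin{itemize}
\item[(K)] (Krull) If $0\neq t\in R$, then every prime minimal over $tR$ has
height one, and every component of $\Spec R/tR$ has dimension $\dim R-1$.
\item[(N)] (Noether) The integral closure of $R$ in a finite extension of its
fraction field is a finitely generated $R$-module.
\end{itemize}
We also quote two facts about initial ideals. For homogeneous ideals they are
in \cite[Proposition 1.13 and Chapter 2]{St}, and they pass to Laurent
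polynomials by homogenization \cite[\S\S2.4--2.6]{MS}.
\begin{itemize}
\item[(G1)] The set $\cT(X)$ is the support of a rational polyhedral fan such
that $\ini_v(I_X)$ is constant on the relative interior of each cone.
\item[(G2)] For $u,v\in\QQ^n$ and all small rational $\eps>0$, we have
$\ini_u(\ini_v(I_X))=\ini_{v+\eps u}(I_X)$.
\end{itemize}

The results of this section are well known; compare \cite[\S15.8]{Ei},
\cite{BG} and \cite[Proposition 2.2.4]{Sp}. We include their proofs so that
nothing else needs to be quoted. The three lemmas do not require $\delta$ to
be finite, and they apply to any irreducible subvariety of a torus.

\begin{notation}
Let $z_1,\dots,z_n$ be the coordinates on $\TT^n$ and $x_1,\dots,x_n$ their
restrictions to $X$. The coordinates on $Y$ are $y_j=\prod_i x_i^{\bA_{ji}}$.
Let $t$ be a new variable and put $K=k(Y)(t)$ and $L=k(X)(t)$, so that
$[L:K]=\delta$. For $v\in\ZZ^n$ and $w\in\ZZ^d$ define
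\[
R_v=k\bigl[t,\,(t^{-v_i}x_i)^{\pm1}:1\le i\le n\bigr],\qquad
S_w=k\bigl[t,\,(t^{-w_j}y_j)^{\pm1}:1\le j\le d\bigr].
\]
These are domains with fraction fields $L$ and $K$. Multiplying $v$ by a
positive rational number changes neither $X_v$, nor the regularity of $v$, nor
$\LL_v$, so we are free to clear denominators. Components of schemes carry
their reduced structure.
\end{notation}

\begin{lemma}\label{rees}
For $v\in\ZZ^n$, the substitution $z_i\mapsto t^{-v_i}x_i$ identifies $X_v$
with $\Spec R_v/tR_v$. Every component of $X_v$ has dimension $r$. If
$w=\bA v$, then $S_w\subset R_v$, and the induced morphism $X_v\to Y_w$ is the
restriction of $\alpha$. In particular, $\bA(\cT(X))\subset\cT(Y)$.
\end{lemma}

\begin{proof}
The substitution is a surjection $k[t][z^{\pm1}]\to R_v$. Every element of its
source is a finite sum, over distinct $e\in\ZZ$, of elements
\[
t^{-e}g(t^{v_1}z_1,\dots,t^{v_n}z_n),
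\]
where all terms of $g\in k[z^{\pm1}]$ have weight at least $e$. Such an
element maps to $t^{-e}g(x)$, so the kernel is spanned by those with
$g\in I_X$. Setting $t=0$ in them gives zero or $\ini_v(g)$, and every initial
form arises. This proves the first claim, and the second follows from (K). The
rest follows from $t^{-w_j}y_j=\prod_i(t^{-v_i}x_i)^{\bA_{ji}}$.
\end{proof}

\begin{lemma}\label{val}
If $\nu:k(X)^*\to\QQ$ is a valuation trivial on $k$, then the vector
$v=(\nu(x_1),\dots,\nu(x_n))$ lies in $\cT(X)$.
\end{lemma}

\begin{proof}
Otherwise $1=\sum_j\ini_v(g_j)$ for some $g_j\in I_X$, since $I_X$ is closed
under multiplication by scalars and monomials. We may discard the summands of
nonzero weight. Then $g=\sum_j g_j\in I_X$ is $1$ plus terms of positive
weight. Hence $\nu(g(x))=0$, which contradicts $g(x)=0$.
\end{proof}

\begin{lemma}\label{coset}
Let $v\in\cT(X)$ be regular, and let $H_v\subset\TT^n$ be the subtorus whose
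lattice of one-parameter subgroups is $\LL_v\cap\ZZ^n$. Then $\dim\LL_v=r$, and
every component $Z$ of $X_v$ is a coset of $H_v$.
\end{lemma}

\begin{proof}
Suppose that a monomial $z^a$ is not constant on $Z$. Complete it to a
transcendence basis of $k(Z)$, and extend the $z^a$-adic valuation from the
resulting rational function field to a valuation $\nu:k(Z)^*\to\QQ$. By Lemma
\ref{val}, this gives $u\in\cT(Z)$ with $a\cdot u=\nu(z^a)\neq0$. By (G2), for
small $\eps>0$,
\[
\ini_{v+\eps u}(I_X)=\ini_u(\ini_v(I_X))\subset\ini_u(I_Z)\not\ni1 .
\]
Thus $v+\eps u\in\cT(X)$, and so $u\in\LL_v$. It follows that $z^a$ is
constant on $Z$ whenever $a$ is orthogonal to $\LL_v$. In other words, $Z$ lies
in a coset of $H_v$.

Since $\dim Z=r$, it remains to show that $\dim\LL_v\le r$. If not, $\LL_v$
projects onto some coordinate space $\QQ^{r+1}$. The corresponding $r+1$
coordinates satisfy a nonzero polynomial relation $g$ on $X$. For general
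$v'\in\LL_v$ near $v$, the form $\ini_{v'}(g)$ is then a single term, which
contradicts $v'\in\cT(X)$.
\end{proof}

\begin{corollary}\label{degree}
In the situation of Theorem \ref{main}\,(2), let $v\in f^{-1}(w)$. Then
$\alpha$ maps each component $Z$ of $X_v$ onto a component $W$ of $Y_w$, and
$[k(Z):k(W)]=\iota_v$.
\end{corollary}

\begin{proof}
The map $\bA$ sends a neighborhood of $v$ in $\LL_v$ into $\LL_w$, so
$\bA(\LL_v)\subset\LL_w$. It is injective on $\LL_v$ because $f^{-1}(w)$ is
finite, and both spaces have dimension $r$. By the Smith normal form,
$\alpha:H_v\to H_w$ is given in suitable coordinates by
$(s_1,\dots,s_r)\mapsto(s_1^{c_1},\dots,s_r^{c_r})$ with
$c_1\cdots c_r=\iota_v$. This map is onto and has degree $\iota_v$ in every
characteristic. Hence $Z$ maps with degree $\iota_v$ onto a coset $W$ of
$H_w$. By Lemma \ref{rees}, $W$ lies in $Y_w$ and, having dimension $r$, is a
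component of it.
\end{proof}

\section{The Length Count}

In this section $\delta$ is finite and $w$ is a point of $\cT(Y)\cap\ZZ^d$.

\begin{notation}
Let $\fp_1,\dots,\fp_s$ be the primes of $S_w$ minimal over $t$. They
correspond to the components of $Y_w$, so $s\geq1$. Put
\[
U=S_w\setminus(\fp_1\cup\dots\cup\fp_s),\qquad O=U^{-1}S_w,
\]
and let $B$ be the integral closure of $O$ in $L$. For subrings $C,C'$ of $L$,
we write $CC'$ for the ring that they generate. For any $O$-submodule
$E\subset L$, finitely generated or not, put
\[
h(E)=\length_O(E/tE).
\]
\end{notation}

By (K) and prime avoidance, the nonzero primes of $O$ are the $\fp_iO$. They
all contain $t$, so $O[1/t]=K$. By (N) and localization, $B$ is a finitely
generated $O$-module. Hence $h(B)$ is finite, and $B$ is a Dedekind domain with
fraction field $L$ and finitely many maximal ideals, each containing $t$.
Moreover,
\begin{equation}\label{bounded}
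\text{an $O$-submodule $E$ that spans $L$ over $K$ contains $t^eB$ for
some $e\ge0$,}
\end{equation}
because $L=\bigcup_e t^{-e}E$ and $B$ is finitely generated.

\begin{lemma}\label{sandwich}
If $E,E'\subset L$ are $O$-submodules with $t^eE\subset E'\subset E$ and
$h(E)<\infty$, then $h(E')=h(E)$.
\end{lemma}

\begin{proof}
The module $E/tE'$ has finite length, being a quotient of $E/t^{e+1}E$.
Compute this length from the chains $E\supset E'\supset tE'$ and
$E\supset tE\supset tE'$, and cancel the lengths of $E/E'\cong tE/tE'$.
\end{proof}

For each maximal ideal $\fq$ of $B$, let $\nu_\fq:L^*\to\QQ$ be the valuation
of the discrete valuation ring $B_\fq$, scaled so that $\nu_\fq(t)=1$. Put
\[
v(\fq)=\bigl(\nu_\fq(x_1),\dots,\nu_\fq(x_n)\bigr)\in\QQ^n .
\]
The next lemma distributes the length $h(B)$ over the fiber of $f$.

\begin{lemma}\label{sort}
Each $v(\fq)$ lies in $f^{-1}(w)$. If $f^{-1}(w)$ is a finite subset of
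$\ZZ^n$, then
\[
h(B)=\sum_{v\in f^{-1}(w)}h(BR_v).
\]
\end{lemma}

\begin{proof}
We have $v(\fq)\in\cT(X)$ by Lemma \ref{val}, and $\bA v(\fq)=w$ because the
$t^{-w_j}y_j$ are units of $O$.

Let $v\in\ZZ^n$. If $v=v(\fq)$, then all $t^{-v_i}x_i$ are units of $B_\fq$,
so $B_\fq R_v=B_\fq$. If $v\neq v(\fq)$, then one of the $(t^{-v_i}x_i)^{\pm1}$
has negative valuation, so $B_\fq R_v=L$, and $h(L)=0$. Every module over the
Artinian ring $B/tB$ is the direct sum of its localizations at the $\fq$.
Therefore
\[
h(BR_v)=\sum_{\fq}h(B_\fq R_v)=\sum_{\fq\,:\,v(\fq)=v}h(B_\fq).
\]
Summing over $v\in f^{-1}(w)$ gives $\sum_\fq h(B_\fq)=h(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The map $f$ is defined by Lemma \ref{rees}. Since $B$ has a maximal ideal,
Lemma \ref{sort} gives a preimage of every integral $w\in\cT(Y)$, so $f$ is
onto by scaling. The relative interior of a maximal cone of the fan in (G1)
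consists of regular points. By Lemma \ref{coset}, this fan is pure of dimension
$r$, and the same holds for $Y$.

(2) Scale $w$ so that it and its finitely many preimages are integral. We
claim that
\[
\delta\,m_w\overset{\rm(a)}{=}h(B)
=\sum_v h(BR_v)
\overset{\rm(b)}{=}\sum_v h(OR_v)
\overset{\rm(c)}{=}\sum_v m_v\,\iota_v ,
\]
where $v$ runs over $f^{-1}(w)$. The unlabeled equality is Lemma \ref{sort},
which also shows that each $h(BR_v)$ is finite.

(a) The ring $O/tO$ is the product of the local rings of $Y_w$ along its
components, so $h(O)=m_w$. A basis of $L$ over $K$ chosen inside $B$ generates
a submodule $E\cong O^\delta$ of $B$. By \eqref{bounded} and Lemma
\ref{sandwich}, $h(B)=h(E)=\delta m_w$.

(b) The $K$-span of $OR_v$ is $K[x_1^{\pm1},\dots,x_n^{\pm1}]$, which is $L$
because the $x_i$ are algebraic over $K$. By \eqref{bounded},
$t^eB\subset OR_v$ for some $e$. Multiplying by $R_v$ gives
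$t^eBR_v\subset OR_v\subset BR_v$, and Lemma \ref{sandwich} gives
$h(OR_v)=h(BR_v)$.

(c) Since $S_w\subset R_v$, we have $OR_v/tOR_v=U^{-1}(R_v/tR_v)$. This ring
has finite length by (b), so it is the product of its localizations at its
minimal primes. These are the minimal primes of $R_v/tR_v$ that miss $U$. By
Corollary \ref{degree}, every minimal prime of $R_v/tR_v$ lies over some
$\fp_i$, and so misses $U$. Hence
\[
OR_v/tOR_v=\prod_Z\cO_{X_v,Z},
\]
where $Z$ runs over all components of $X_v$. The factor $\cO_{X_v,Z}$ has a
filtration with $\mult(Z)$ quotients isomorphic to $k(Z)$. The ring $O$ acts on
$k(Z)$ through its residue field $k(W)$, where $W=\alpha(Z)$, so each quotient
has $O$-length $[k(Z):k(W)]=\iota_v$. Thus $h(OR_v)=m_v\iota_v$.
\end{proof}

\begin{remark}
Regularity was used only in step (c). Suppose merely that $f^{-1}(w)$ is
finite, and take for $O$ the localization of $S_w$ at the prime of a single
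component $W$ of $Y_w$. The same count gives
\[
\delta\cdot\mult(W)=\sum_{v\in f^{-1}(w)}\ \sum_Z\mult(Z)\,[k(Z):k(W)],
\]
where $Z$ runs over the components of $X_v$ that dominate $W$. A formula of
this form is proved analytically in \cite{BPR}.
\end{remark}

\section{The Balancing Condition}

The definition of a tropical variety in \cite{ST} asks that the multiplicities
be locally constant and balanced. For $\cT(X)$ this is known
\cite[\S2.5]{Sp}, and we have not used it. We now recover it from Theorem
\ref{main}. The idea of deriving the balancing condition from degrees of
projections to $\TT^r$ appears in work of Chambert-Loir and Ducros; see
\cite[Remark 7.12]{Gu2}.

Let $\cF$ be a fan as in (G1), and let $m_\sigma$ be the multiplicity on the
relative interior of an $r$-dimensional cone $\sigma$. For a facet $\tau$ of
$\sigma$, choose $n_{\sigma,\tau}\in\sigma\cap\ZZ^n$ generating
$\Span(\sigma)\cap\ZZ^n$ modulo $\Span(\tau)\cap\ZZ^n$.

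\begin{corollary}
The function $m$ is locally constant on the regular points of $\cT(X)$. For
each cone $\tau\in\cF$ of dimension $r-1$, the vector
$u_\tau=\sum_{\sigma\supsetneq\tau}m_\sigma n_{\sigma,\tau}$ lies in
$\Span(\tau)$.
\end{corollary}

\begin{proof}
We may assume $r\geq1$. Fix $p\in\cT(X)$. A general integer $r\times n$ matrix
$\bA$ is injective on the span of each cone of $\cF$, and on
$\Span(\rho)+\QQ p$ for each cone $\rho$ of dimension less than $r$. Then
$\cT(Y)\supset\bA(\cT(X))$ has dimension $r$, so $Y=\TT^r$ by Lemma
\ref{coset}, and $\delta$ is finite. The fibers of $f$ are finite, and
\eqref{formula} says that $\sum_{v\in f^{-1}(w)}m_v\iota_v=\delta$ whenever the
fiber consists of regular points.

For $w$ near $\bA p$, every point of $f^{-1}(w)$ is near a point of
$f^{-1}(\bA p)$. By the choice of $\bA$, each $p'\neq p$ in $f^{-1}(\bA p)$ is
interior to an $r$-dimensional cone. So exactly one point of $f^{-1}(w)$ is
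near $p'$, and it contributes $m_{p'}\iota_{p'}$. Hence the sum
\begin{equation}\label{local}
\sum_{v\in f^{-1}(w),\ v\text{ near }p}m_v\,\iota_v
\end{equation}
is the same for all $w$ near $\bA p$ for which these points $v$ are regular.
If $p$ is regular, then \eqref{local} is the single term $m_v\iota_p$, and so
$m$ is constant near $p$.

Now let $p$ lie in the relative interior of $\tau$, and choose $\bA$ to be
injective on $\Span(\tau)+\QQ u_\tau$ as well. Take a basis $b_1,\dots,b_{r-1}$
of $\Span(\tau)\cap\ZZ^n$ and put
$\lambda(u)=\det(\bA b_1,\dots,\bA b_{r-1},\bA u)$. In the interior of
$\sigma\supsetneq\tau$ we have $\iota_v=|\lambda(n_{\sigma,\tau})|$, and the
sign of $\lambda(n_{\sigma,\tau})$ records on which side of the hyperplane
$\bA(\Span(\tau))$ the cone $\bA(\sigma)$ lies. Comparing \eqref{local} on the
two sides gives $\lambda(u_\tau)=0$. Thus $\bA u_\tau\in\bA(\Span(\tau))$, and
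$u_\tau\in\Span(\tau)$ by injectivity.
\end{proof}

\begin{thebibliography}{GRW}

\bibitem[BPR]{BPR} M.~Baker, S.~Payne and J.~Rabinoff,
\emph{Nonarchimedean geometry, tropicalization, and metrics on curves},
Algebraic Geometry \textbf{3} (2016), 63--105; arXiv:1104.0320.

\bibitem[BG]{BG} R.~Bieri and J.~R.~J.~Groves,
\emph{The geometry of the set of characters induced by valuations},
J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[Ei]{Ei} D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Fu]{Fu} W.~Fulton,
\emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[Gr]{Gr} A.~Gross,
\emph{Intersection theory on tropicalizations of toroidal embeddings},
arXiv:1510.04604.

\bibitem[Gu1]{Gu1} W.~Gubler,
\emph{A guide to tropicalizations}, arXiv:1108.6126.

\bibitem[Gu2]{Gu2} W.~Gubler,
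\emph{Forms and currents on the analytification of an algebraic variety
(after Chambert-Loir and Ducros)}, arXiv:1303.7364.

\bibitem[GRW]{GRW} W.~Gubler, J.~Rabinoff and A.~Werner,
\emph{Skeletons and tropicalizations}, arXiv:1404.7044.

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels,
\emph{Introduction to Tropical Geometry},
Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[OP]{OP} B.~Osserman and S.~Payne,
\emph{Lifting tropical intersections},
Documenta Math. \textbf{18} (2013), 121--175; arXiv:1007.1314.

\bibitem[Sp]{Sp} D.~Speyer,
\emph{Tropical Geometry}, Ph.D. thesis, University of California, Berkeley,
2005.

\bibitem[St]{St} B.~Sturmfels,
\emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[ST]{ST} B.~Sturmfels and J.~Tevelev,
\emph{Elimination theory for tropical varieties},
Math. Res. Lett. \textbf{15} (2008), 543--562; arXiv:0704.3471.

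\bibitem[Te]{Te} J.~Tevelev,
\emph{Compactifications of subvarieties of tori},
Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
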